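\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}

\title{Optimal choice among all estimators of the jump rate for piecewise-deterministic Markov processes:\\ exact almost sure rates and the price of adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the jump rate of a $d$-dimensional piecewise-deterministic Markov process at a point, from one long trajectory, and we determine the best possible almost sure error together with its constant. For a given modulus of continuity, this error is an explicit functional of the occupation measure, and no ergodicity is needed. For ergodic processes and any smoothness $s>0$, it is an explicit multiple of $(\log\log n/n)^{s/(2s+d)}$. When the smoothness is unknown and is not an even integer, adaptation costs only a constant: the factors $(1+D(s))^{s/(2s+d)}$ can be attained simultaneously if and only if every set $\{D\le v\}$ has packing dimension at most $v$. We also give an asymptotically normal recursive estimator that converges faster than that of Aza\"is and Muller-Gueudin, without their mixing condition.
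\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A piecewise-deterministic Markov process (PDMP), in the sense of Davis \cite{Dav}, follows a flow $\Phi$ in an open set $E\subset\R^d$. It jumps spontaneously at a state-dependent rate $\lambda$, it is forced to jump at the boundary, and it restarts according to a kernel $\mathcal Q$. We ask how fast an estimator of $\lambda(x)$ can converge along a single trajectory.

\smallskip

Our starting point is the work of Aza\"is and Muller-Gueudin \cite{AM}. Their main theorem gives the almost sure convergence and the asymptotic normality of recursive kernel estimators built from the first $n$ jumps. It yields an estimator of $\lambda(x)$ for each point of the backward orbit of $x$, and they select the one with the least variance \cite[Theorem 3.3 and Corollary 3.10]{AM}. These estimators smooth in $d+1$ variables. Under the Lipschitz assumptions of that paper, their rate is therefore always slower than $n^{-1/(d+3)}$.

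\smallskip

Sharper results are available for rates that depend on one variable. Fujii \cite{Fujii} and Krell \cite{Krell} treat one-dimensional processes. For such processes, Krell and Schmisser \cite{KS} obtain the minimax $L^2$ rate adaptively, up to a logarithm, and Aza\"is and Denis \cite{AD} prove and compare central limit theorems. Hodara, Krell and L\"ocherbach \cite{HKL} find the optimal order of the pointwise risk in a system of neurons. Their estimator divides a number of jumps by an occupation time. This idea, which we use as well, also underlies the central limit theorems of \cite{NL} for hazard rates and of \cite{Uel} for L\'evy kernels. To our knowledge, the optimal almost sure rate has not been determined, even for $d=1$.

\smallskip

We prove four results.
\begin{itemize}
\item A recursive estimator that pools the backward orbit is strongly consistent and asymptotically normal, at rates arbitrarily close to $n^{-1/(d+2)}$ in the Lipschitz case (Theorem \ref{th:clt}).
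\item For every PDMP and every modulus of continuity, we find the optimal almost sure error with its constant (Theorem \ref{th:free}). The lower bound applies to all estimators. Neither bound assumes ergodicity or anything about $\mathcal Q$.
\item In the ergodic case, the optimal error is explicit for every smoothness $s>0$ (Theorem \ref{th:exact}).
\item No estimator attains this constant for all $s$ at once. We characterize the attainable losses in terms of packing dimension (Theorem \ref{th:adapt}).
\end{itemize}
The last result excludes even integers $s$. At $s=2$ its statement would be false (Remark \ref{rem:even}), and we do not determine the exact price at these exponents. All the results are asymptotic.

\smallskip

Several ideas come from other models. Random rates that involve an occupation time and an iterated logarithm appear in \cite{DG}, as upper bounds without sharp constants. Iterated logarithm lower bounds for arbitrary estimators are proved in \cite{KG,DH} for parameters estimable at the rate $n^{-1/2}$. Our kernels are the minimax weights of \cite{LSh,SY}, and the link between such kernels and exact constants is due to Korostelev \cite{Kor} and Donoho \cite{Don}. For moment risks, pointwise adaptation costs a power of $\log n$ \cite{Lep}, with sharp constants in \cite{LS,KT}; the price is known to depend on the loss \cite{CL}. Our adaptive procedure compares confidence intervals as in \cite{Lep,GN}. To reach the exact constant we add a memory of the exponents that were recently found to be too optimistic.

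\smallskip

Section \ref{sec:2} describes the model and the assumptions. Section \ref{sec:3} presents the estimators and the theorems. The proofs are gathered in Appendices \ref{app:A}--\ref{app:D}.

\section{Problem formulation}\label{sec:2}

\paragraph{List of notations:} The point $x\in E$ is fixed and $a=\lambda(x)$. The ball with center $x$ and radius $h$ is $B(x,h)$, and its volume is $\mathsf v_dh^d$. We put $[\phi]_h(y)=\phi((y-x)/h)$. Integrals without a measure are Lebesgue integrals on $\R^d$. Constants $C$ may change from line to line. The upper box dimension is $\overline{\dim}_B$. The packing dimension $\dim_P\mathcal S$ is the infimum of $\sup_j\overline{\dim}_B\mathcal S_j$ over the countable covers of $\mathcal S$ by bounded sets $\mathcal S_j$ \cite[Chapter 3]{Fal}.

\subsection{Definition and notation}

Let $\Phi$ be a continuous flow on $\R^d$, and let $t^+(\xi)$ and $t^-(\xi)$ be its forward and backward exit times from $E$. The process $(X_t)$ starts from a fixed point at time $T_0=0$. Its jump times $T_n$ tend to infinity and may be infinite. Given the post-jump location $Z_n=X_{T_n}=\xi$, the time $S_{n+1}=T_{n+1}-T_n$ has survival function
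\[
G(\xi,t)=\mathbf 1_{\{t<t^+(\xi)\}}\exp\Big(-\int_0^t\lambda(\Phi(\xi,v))\ud v\Big).
\]
The pre-jump location is $Y_{n+1}=\Phi(Z_n,S_{n+1})$, and $Z_{n+1}$ is drawn from $\mathcal Q(Y_{n+1},\cdot)$. As in \cite{AM}, the flow is known. An estimator is either a progressively measurable functional $\check\lambda_t$ of the observed path, or a sequence $\check\lambda^n$ of functions of the path up to $T_n$. An estimator whose formula is undefined is set to $0$.

\smallskip

Throughout, \emph{$\lambda$ is continuous at $x$ and $a>0$}. Let $B\subset E$ be a closed ball with center $x$ and radius at most $1$, on which $\lambda$ and $1/\lambda$ are bounded. A test function is a bounded Borel function that vanishes outside $B$. Put
\[
N_t(\phi)=\sum_{i\ge1:\,T_i\le t}\phi(Y_i),\qquad \mu_t(\phi)=\int_0^t\phi(X_v)\ud v,\qquad M_t(\phi)=N_t(\phi)-\mu_t(\phi\lambda),
\]
and write $N^n,\mu^n,M^n$ for the values at $t=T_n$. Sets are identified with their indicators. Forced jumps do not contribute to $N_t(\phi)$ when $\phi$ is a test function.

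We use two standard facts on marked point processes \cite{Dav,Jac}. First, for a test function $\phi$, $M(\phi)$ is a martingale with predictable variation $\mu(\phi^2\lambda)$. Second, let $H$ be a bounded predictable process that vanishes when $X_{t-}\notin B$, with $\inf H>-1$. Then
\begin{equation}\label{eq:lik}
\mathcal E_t(H)=\prod_{i\ge1:\,T_i\le t}(1+H_{T_i})\,\exp\Big(-\int_0^tH_v\lambda(X_v)\ud v\Big)
\end{equation}
is a martingale. It is the density process of the law under which the jump intensity is multiplied by $1+H$. The same holds when $\lambda(X_{t-})$ is replaced by a predictable intensity that is bounded while $X_{t-}\in B$.

\smallskip

For the lower bounds we fix $\Phi$, $\mathcal Q$, $X_0$, a rate $\lambda_0$ that is continuous and positive on $B$, and a number $0<\eps_0\le\frac12\min_B\lambda_0$. We let
\[
\mathcal L=\{\lambda_0+\phi:\ \phi\text{ is a continuous test function},\ \|\phi\|_\infty<\eps_0\},
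\]
with the uniform distance. The lower bounds thus hold in arbitrarily small neighborhoods, and with $\mathcal Q$ known. We fix $\lambda_*\in\mathcal L$ that is constant near $x$.

\subsection{Assumptions}

The following assumption involves no mixing rate. It is not needed in Theorem \ref{th:free}.

\begin{hyp}\label{hyp}
All the $T_n$ are finite, and the following conditions hold for $B$ small enough.
\begin{enumerate}
\item There is a probability $\varpi$ such that $n^{-1}\sum_{i\le n}\phi(Y_i)\to\int\phi\ud\varpi$ a.s., for each bounded Borel $\phi$.
\item There is a bounded Borel function $u\ge0$ such that $\sup_y|u(y,z)-u(y,x)|\to0$ as $z\to x$ and, for all $y$ and all test functions $\phi$,
\[
\int\mathcal Q(y,\mathrm d\xi)\int_0^\infty\phi(\Phi(\xi,t))G(\xi,t)\ud t=\int\phi(z)u(y,z)\ud z.
\]
\item The number $\pi=\int u(y,x)\,\varpi(\mathrm dy)$ is positive.
\end{enumerate}
\end{hyp}

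The number $\pi$ is the density at $x$ of the mean occupation measure per jump. In the next statement, the conditions on $(Z_n)$, $\mathcal Q$ and $G$ are among those of \cite[Theorem 3.3]{AM}.

\begin{prop}\label{prop:AM}
Suppose that the $T_n$ are finite and that the law of $Z_n$ converges in total variation to $\nu_\infty$ from every starting point. Suppose that $\mathcal Q$ has a bounded density, Lipschitz in its second argument uniformly in the first, and that $G(\cdot,t)$ is continuous on $\{t^+>t\}$. Suppose that $\nu_\infty(\Phi(x,-t_1))G(\Phi(x,-t_1),t_1)>0$ for some $0<t_1<t^-(x)$. If $\Phi$ is $C^1$ and $t^-$ is finite and continuous at $x$, then Assumption \ref{hyp} holds with
\begin{equation}\label{eq:pi}
\pi=\int_0^{t^-(x)}\nu_\infty(\Phi(x,-t))\,G(\Phi(x,-t),t)\,|\det\partial_x\Phi(x,-t)|\ud t .
\end{equation}
\end{prop}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

Thus $\pi$ integrates, along the backward orbit, the criterion $\nu_\infty G$ that is maximized in \cite{AM}. As an example, take $E=(0,1)^d$, a translation flow parallel to an axis, a Lipschitz density $\mathcal Q$ bounded below, and $\lambda_0$ continuous. By Doeblin's condition, the proposition applies to every $\lambda\in\mathcal L$.

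\begin{rem}\label{rem:trunc}
The condition on $t^-$ can be dropped from all the upper bounds. It suffices to retain, in $N$ and $\mu$, only what happens during the first $t_1$ units of time after each jump. Since $t^->t_1$ near $x$, the proofs are unchanged, with the integral \eqref{eq:pi} stopped at $t_1$.
\end{rem}

For $s,L>0$, we say that $\lambda$ belongs to the pointwise H\"older class $\mathcal H(s,L)$ if
\begin{equation}\label{eq:class}
\lambda(y)=P(y-x)+R(y),\qquad\limsup_{y\to x}\frac{|R(y)|}{|y-x|^s}\le L,
\end{equation}
where $P$ is a polynomial of degree less than $s$. Then $P(0)=a$.

\section{Estimation procedure}\label{sec:3}

\subsection{A recursive estimator}

Let $K$ be a bounded probability density with compact support. Let $v_i=v_0(i+1)^{-\alpha}$, with $v_0$ so small that the functions $\phi_i=v_i^{-d}[K]_{v_i}$ are test functions. Define
\[
\wh{\mathcal N}^n=\frac1n\sum_{i=0}^{n-1}\phi_i(Y_{i+1}),\qquad
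\wh{\mathcal D}^n=\frac1n\sum_{i=0}^{n-1}\int_0^{S_{i+1}}\phi_i(\Phi(Z_i,t))\ud t .
\]

\begin{theo}\label{th:clt}
Under Assumption \ref{hyp}, if $0<\alpha<1/d$, then $(\wh{\mathcal N}^n,\wh{\mathcal D}^n)\to(a\pi,\pi)$ a.s. If moreover $\lambda\in\mathcal H(s,L)$ with $s\le1$, and $\alpha>1/(2s+d)$, then
\[
\sqrt{nv_n^d}\,\Big(\frac{\wh{\mathcal N}^n}{\wh{\mathcal D}^n}-\lambda(x)\Big)\stackrel{d}{\longrightarrow}\mathcal N\Big(0,\frac{\lambda(x)\int K^2}{(1+\alpha d)\,\pi}\Big).
\]
\end{theo}
\begin{proof}See Appendix \ref{app:A}.\end{proof}

For a $C^1$ flow, the Lipschitz conditions of \cite{AM} on $G$ and on its density $f$ make $\lambda(y)=(f/G)(\Phi(y,-t_1),t_1)$ Lipschitz near $x$. With Remark \ref{rem:trunc}, the theorem therefore applies in their setting with $s=1$, and their mixing condition \cite[Assumptions 2.4]{AM} is not used. The limiting exponent of the rate increases from $1/(d+3)$ to $1/(d+2)$.

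\subsection{Optimal estimation without ergodicity}

Let $\omega:\R^d\to[0,\infty)$ be continuous, with $\omega(x)=0$ and $\inf_{|y-x|\ge h}\omega(y)>0$ for all $h>0$. We consider the rates such that
\begin{equation}\label{eq:mod}
|\lambda(y)-\lambda(x)|\le\omega(y)\quad\text{for $y$ near $x$}.
\end{equation}
Put $g_r=(r-\omega)_+$ and $V_t(r)=\mu_t(g_r^2)$. Define
\[
r_t=\inf\big\{r\in(0,e^{-e}]:\ V_t(r)\ge2\lambda(x)\log\log(1/r)\big\},\qquad
\Omega_x=\{\mu_\infty(B(x,h))=\infty\text{ for all }h>0\}.
\]
Since $V_t(r)\le tr^2$, we have $r_t>0$. On $\Omega_x$, $r_t$ decreases to $0$.

For $k\ge3$, let $\rho_k=e^{-k/\log k}$ and $\wh\theta_t(k)=N_t(g_{\rho_k})/\mu_t(g_{\rho_k})$. We define a pilot estimator and the final one by
\[
\bar\lambda_t=\wh\theta_t\big(\max\{k:V_t(\rho_k)\ge k\}\big),\qquad
\wh\lambda_t=\wh\theta_t\big(\max\{k:V_t(\rho_k)\ge2\bar\lambda_t\log k\}\big).
\]

\begin{theo}\label{th:free}
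Let $\Phi$, $\mathcal Q$ and $X_0$ be arbitrary.
\begin{enumerate}
\item If $\lambda$ satisfies \eqref{eq:mod}, then $\limsup_{t\to\infty}|\wh\lambda_t-\lambda(x)|/r_t\le1$ a.s.\ on $\Omega_x$.
\item For every estimator $\check\lambda_t$, there is a rate $\lambda\in\mathcal L$ satisfying \eqref{eq:mod} under which $\limsup_{t\to\infty}|\check\lambda_t-\lambda(x)|/r_t\ge1$ a.s.\ on $\Omega_x$.
\end{enumerate}
\end{theo}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

\begin{rem}
The restriction to $\Omega_x$ is necessary. Take two rates in $\mathcal L$ that differ at $x$ and agree outside $B(x,h)$. On the event $\{\mu_\infty(B(x,h))<\infty\}$, the density \eqref{eq:lik} has a finite positive limit, so the two laws are equivalent there. Unless this event is null, no estimator is consistent on it under both.
\end{rem}

\subsection{Optimal estimation for every smoothness}

For $s>0$, let $p_s$ be the odd integer with $p_s-1<s\le p_s+1$, and let $c_s=2s/(2s+d)$. Define
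\[
\kappa_s=\min\Big\{\int\big(|P(w)|-|w|^s\big)_+^2\ud w:\ P\text{ polynomial},\ \deg P<s,\ P(0)=1\Big\}.
\]
The minimizer $P_s$ is unique (Lemma \ref{lem:ker}). Put
\[
W_s=\big(1-|w|^s/|P_s|\big)_+,\qquad K_s=W_sP_s=\sign(P_s)\big(|P_s|-|w|^s\big)_+ .
\]
The optimal error will be
\[
\psi_n=\psi_n(s,L)=L^{\frac d{2s+d}}\Big(\frac{2\lambda(x)}{\pi\kappa_s}\,\frac{\log\log n}{n}\Big)^{\frac s{2s+d}}.
\]
For $s\le2$ one has $P_s=1$ and $\kappa_s=2s^2\mathsf v_d/((s+d)(2s+d))$. In the Lipschitz case,
\[
\psi_n(1,L)=\Big(\frac{(d+1)(d+2)L^d\lambda(x)}{\mathsf v_d\,\pi}\,\frac{\log\log n}{n}\Big)^{\frac1{d+2}}.
\]

The remaining estimators are computed on a grid of sample sizes and are kept constant in between. For an integer $b\ge1$, put $\ell=\sqrt b$ and $\Lambda_b=e^{\sqrt b}$. \emph{Block $b$} consists of the sizes
\[
n_j=\lceil\exp(\Lambda_b+j/b)\rceil,\qquad0\le j<b(\Lambda_{b+1}-\Lambda_b),
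\]
and we call $j$ a step. The block has $O(be^\ell)$ steps, and on it $\log n\sim\Lambda_b$ and $\log\log n\sim\ell$. The ratio of consecutive sizes tends to $1$, so upper bounds need only be proved on the grid. Put $h_{n,\sigma}=(\ell/n)^{1/(2\sigma+d)}$.

Let $U_\sigma=(U_{\sigma,i})_{i\ge0}$ be the vector formed by $U_{\sigma,0}=P_\sigma$ and the monomials of degrees $1,\dots,p_\sigma$. Let $q=(q_i)$ be the first row of the inverse of $\mu^n([W_\sigma U_\sigma U_\sigma^\top]_h)$. We define a local polynomial estimator and its noise level by
\[
\wh\theta^n(\sigma,h)=\sum_iq_iN^n([W_\sigma U_{\sigma,i}]_h),\qquad
\Delta^n(\sigma,h)=\sqrt{2\ell}\,\sum_i|q_i|\,N^n([W_\sigma U_{\sigma,i}]_h^2)^{1/2}.
\]
With $B_n=B(x,n^{-1/(2d)})$, put $\wh\pi^n=\mu^n(B_n)/(\mathsf v_d\sqrt n)$ and $\wh a^n=N^n(B_n)/\mu^n(B_n)$. Finally let $\wh\lambda^n_{s,L}=\wh\theta^n(s,\wh h)$, where $\wh h$ is a point of $\{ih_{n,s}/b:1\le i\le b^2\}$ nearest to $(2\wh a^n\ell/(n\wh\pi^n\kappa_sL^2))^{1/(2s+d)}$.

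\begin{theo}\label{th:exact}
Let $d\ge1$, $s>0$ and $L>0$.
\begin{enumerate}
\item Under Assumption \ref{hyp}, if $\lambda\in\mathcal H(s,L)$, then $\limsup_n|\wh\lambda^n_{s,L}-\lambda(x)|/\psi_n\le1$ a.s.
\item Suppose that Assumption \ref{hyp} holds for all rates in $\mathcal L$. For every estimator $\check\lambda^n$, there is $\lambda\in\mathcal L\cap\mathcal H(s,L)$ under which $\limsup_n|\check\lambda^n-\lambda(x)|/\psi_n\ge1$ a.s.
\end{enumerate}
\end{theo}
\begin{proof}See Appendix \ref{app:C}.\end{proof}

\subsection{What does unknown smoothness cost?}\label{ss:adapt}

Let $\mathbb S$ be the set of positive numbers that are not even integers. Given $D:\mathbb S\to[0,\infty]$, we ask for a single estimator such that, for all $s\in\mathbb S$ and $\lambda\in\mathcal H(s,L)$,
\begin{equation}\label{eq:price}
\limsup_{n\to\infty}\frac{|\check\lambda^n-\lambda(x)|}{\psi_n(s,L)}\le\big(1+D(s)\big)^{\frac s{2s+d}}\quad\text{a.s.}
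\end{equation}

\begin{theo}\label{th:adapt}
Consider the condition
\begin{equation}\label{eq:dim}
\dim_P\{s\in\mathbb S:D(s)\le v\}\le v\quad\text{for all }v\ge0.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:dim} holds, one estimator satisfies \eqref{eq:price} for all $s\in\mathbb S$, all $L>0$, and all $(\lambda,\mathcal Q)$ such that $\lambda\in\mathcal H(s,L)$ and Assumption \ref{hyp} holds.
\item Suppose that Assumption \ref{hyp} holds for all rates in $\mathcal L$, and fix $L>0$. If some estimator satisfies \eqref{eq:price} for all $s\in\mathbb S$ and $\lambda\in\mathcal L\cap\mathcal H(s,L)$, then \eqref{eq:dim} holds.
\end{enumerate}
\end{theo}
\begin{proof}See Appendix \ref{app:D}.\end{proof}

\begin{cor}
Without knowing $s$ or $L$, one can lose at most the factor $2^{s/(2s+d)}<\sqrt2$ at every $s\in\mathbb S$, and nothing on a prescribed countable subset of $\mathbb S$. In the setting of the second part of the theorem, every estimator loses at least the factor $2^{s/(2s+d)}$, in the worst case over $\lambda$, for Lebesgue almost every $s$.
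\end{cor}
\begin{proof}
For the first claim, take $D=0$ on the countable set and $D=1$ elsewhere. For the second, \eqref{eq:dim} shows that $\{D<1\}$ is a countable union of sets of dimension less than $1$.
\end{proof}

\paragraph{Estimation algorithm.} The estimator depends on $D$ through a probability $\mathsf m$ on $(0,\infty)$, given by Lemma \ref{lem:m}. Let $\Sigma_b$ be the set of multiples $\sigma\in(0,b]$ of $1/(b\Lambda_b)$ with the following properties: $\sigma$ is at distance at least $1/b$ from $2\mathbb Z$; on the support of $W_\sigma$ we have $|w|\le b$ and $|U_\sigma|\le b$; and the eigenvalues of $\int W_\sigma^2U_\sigma U_\sigma^\top$ are at least $1/b$. By Lemma \ref{lem:ker}, these properties hold on any given compact subset of $\mathbb S$ when $b$ is large. Put
\[
z_\sigma=\ell+b^{1/4}-\log\mathsf m\big([\sigma-b/\Lambda_b,\sigma+b/\Lambda_b]\big).
\]
At the beginning of each block, no exponent is rejected. At step $j$, with $n=n_j$, proceed as follows.
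\begin{enumerate}
\item For $\sigma\in\Sigma_b$ and $h=h_{n,\sigma}$, let $I_\sigma$ be the closed interval with center $\wh\theta^n(\sigma,h)$ and radius $\sqrt{z_\sigma/\ell}\,\Delta^n(\sigma,h)+h^\sigma/b$.
\item The \emph{sweep from $\sigma$} starts at the center of $I_\sigma$ and projects it successively on the intervals $I_{\sigma'}$, $\sigma'<\sigma$, in decreasing order of $\sigma'$. Let $\bar\lambda^n$ be the result of the sweep from $\max\Sigma_b$.
\item If $j\ge b^2$, put $n'=n_{j-b^2}$ and $h'=h_{n',\sigma}$. Reject $\sigma$ for the rest of the block if
\begin{equation}\label{eq:test}
|\wh\theta^n(\sigma,h')-\bar\lambda^n|>\frac d{2\sigma}\Delta^{n'}(\sigma,h')+\frac{(h')^\sigma}b .
\end{equation}
\item Let $\wh\sigma$ be the largest $\sigma\in\Sigma_b$ such that no $\sigma'\le\sigma$ has been rejected. Return the result of the sweep from $\wh\sigma$.
\end{enumerate}

\section*{}
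\appendix

\section{Ergodicity and occupation measures}\label{app:A}

\subsection{Proof of Proposition \ref{prop:AM}}

The chain $(Z_n,S_{n+1})$ is positive Harris recurrent \cite[Proposition A.2]{AM}, so it satisfies the strong law of large numbers from every starting point \cite[Theorem 17.1.7]{MT}. This gives the first condition, where $\varpi$ is the stationary law of $Y_n$. The density $\nu_\infty(\xi)=\int\mathcal Q(y,\xi)\varpi(\mathrm dy)$ is continuous. For fixed $t$, the change of variable $z=\Phi(\xi,t)$ maps $\{t^+>t\}$ onto $\{t^->t\}$. Hence we may take
\[
u(y,z)=\int_0^{t^-(z)}\mathcal Q(y,\Phi(z,-t))\,G(\Phi(z,-t),t)\,|\det\partial_z\Phi(z,-t)|\ud t .
\]
This function is bounded for $z$ near $x$. By dominated convergence, it is continuous at $x$ uniformly in $y$. Integrating in $y$ gives \eqref{eq:pi}. The integrand of \eqref{eq:pi} is positive just to the left of $t_1$, since $G(\Phi(x,-t),t)$ is nonincreasing in $t$. \qed

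\subsection{Deviation bounds}

The first lemma does not use Assumption \ref{hyp}. The next two do.

\begin{lem}\label{lem:exp}
Let $|\phi|\le1$ be a test function, $0<\theta<1$ and $z>0$. With probability at least $1-2e^{-z}$,
\[
|M_t(\phi)|\le\frac z\theta+\frac\theta{2(1-\theta)}\mu_t(\phi^2\lambda)\quad\text{for all }t.
\]
\end{lem}
\begin{proof}
Take $H_t=e^{\pm\theta\phi(X_{t-})}-1$. The maximal inequality gives $\prob(\sup_t\mathcal E_t(H)\ge e^z)\le e^{-z}$. Now use $e^v-1-v\le v^2/(2(1-|v|))$ for $|v|<1$.
\end{proof}

Put $\bar u_n(z)=n^{-1}\sum_{i=1}^{n-1}u(Y_i,z)$. By Assumption \ref{hyp}, almost surely $\bar u_n(z)\to\pi$ as $n\to\infty$ and $z\to x$. Write $\chi_i=\mu^{i+1}-\mu^i$, $\zeta_i=M^{i+1}-M^i$ and $\mathcal K_i=\sigma(Z_0,S_1,\dots,Z_{i-1},S_i)$.

\begin{lem}\label{lem:var}
For a test function $\phi$ and $i\ge1$,
\[
\E[\chi_i(\phi)\mid\mathcal K_i]=\int\phi\,u(Y_i,\cdot),\qquad\E\chi_i(\phi)^2+\E\zeta_i(\phi)^2\le C\int\phi^2 .
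\]
If $|\phi|\le1$, then $\E\big(\mu^n(\phi)-n\int\phi\bar u_n\big)^2+\E M^n(\phi)^2\le C\big(1+n\int\phi^2\big)$.
\end{lem}
\begin{proof}
The first identity is the definition of $u$. Next, $\E\zeta_i(\phi)^2=\E\chi_i(\phi^2\lambda)=\E\phi(Y_{i+1})^2$. This is at most $C\int\phi^2$ for $i\ge1$, and at most $\|\phi\|_\infty^2$ for $i=0$. The identity $\chi_i(\phi)=(\phi/\lambda)(Y_{i+1})-\zeta_i(\phi/\lambda)$ gives the same bounds for $\chi_i$, up to a constant. The last claim follows from the orthogonality of martingale differences.
\end{proof}

An \emph{array} is a sequence of deterministic sets $\mathcal I_b$ of $e^{O(\sqrt b)}$ pairs $(n,\phi)$, where $n\ge e^b$, $|\phi|\le1$, and the supports shrink to $x$ uniformly as $b\to\infty$. Deterministic levels $z=z(n,\phi)$ are \emph{admissible} if, for large $b$, they lie in $[2,b]$ and $\sum_{\mathcal I_b}e^{-z}\le b^Ce^{-b^{1/4}}$.

\begin{lem}\label{lem:arr}
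Almost surely, the following statements hold uniformly over an array as $b\to\infty$.
\begin{enumerate}
\item For large $b$, $|\mu^n(\phi)-n\int\phi\bar u_n|+|M^n(\phi)|\le e^{-b/4}(e^b+n\int\phi^2)$. Consequently both $\mu^n(\phi)$ and $N^n(\phi)/a$ equal $n\pi\int\phi+o(e^b+n\int|\phi|)$.
\item If $n\int\phi^2\ge e^b$ and the levels are admissible, then $|M^n(\phi)|\le\sqrt{2zN^n(\phi^2)}$ for large $b$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:var} and Chebyshev's inequality, the first inequality fails for a given pair with probability at most $Ce^{-b/2}$. The Borel--Cantelli lemma applies. For the consequence, use $\bar u_n\to\pi$, and apply the inequality also to a multiple of $\phi\lambda$.

For the second part, put $V=\mu^n(\phi^2\lambda)$. By the first part, $V\sim na\pi\int\phi^2$ and $N^n(\phi^2)=(1+O(e^{-b/4}))V$. Apply Lemma \ref{lem:exp} at level $z-1$ with
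\[
\theta_i=\frac ib\Big(\frac{2(z-1)}{na\pi\int\phi^2}\Big)^{1/2}=O(\sqrt b\,e^{-b/2}),\qquad1\le i\le2b .
\]
By admissibility, almost surely all these inequalities hold for large $b$. One of the $\theta_i$ equals $(1+O(1/b))\sqrt{2(z-1)/V}$, and it gives $|M^n(\phi)|\le(1+O(b^{-2}))\sqrt{2(z-1)V}$. We conclude because $\sqrt{1-1/z}\le1-1/(2b)$.
\end{proof}

In particular, $\wh\pi^n\to\pi$ and $\wh a^n\to a$ almost surely along the grid, and $\prob(\Omega_x)=1$. By Lemma \ref{lem:var}, $\wh\pi^n\to\pi$ in probability along all integers.

\subsection{Proof of Theorem \ref{th:clt}}

By Lemma \ref{lem:var}, $\E[\chi_i(\phi_i)\mid\mathcal K_i]=u(Y_i,x)+o(1)$, and $\chi_i(\phi_i)$ and $\zeta_i(\phi_i)$ have second moments $O(i^{\alpha d})$. Since $\sum i^{\alpha d-2}<\infty$, the strong law for martingales gives $\wh{\mathcal D}^n\to\pi$ and $n^{-1}\sum_{i<n}\zeta_i(\phi_i)\to0$ a.s. Now
\begin{equation}\label{eq:dec}
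n(\wh{\mathcal N}^n-a\wh{\mathcal D}^n)=\sum_{i<n}\zeta_i(\phi_i)+\sum_{i<n}\chi_i(\phi_i(\lambda-a)).
\end{equation}
The last sum is $o(n)$ by the continuity of $\lambda$ at $x$. This proves the first claim.

If $\lambda\in\mathcal H(s,L)$, the last sum has $L^1$ norm $O(nv_n^s)=o((n/v_n^d)^{1/2})$. The first sum is the terminal value of a continuous-time martingale with jumps $O(v_n^{-d})=o((n/v_n^d)^{1/2})$ and total predictable variation $\sum_{i<n}\chi_i(\phi_i^2\lambda)$. The argument above, with $K^2$ in place of $K$, gives $n^{-1}\sum_{i<n}v_i^d\chi_i(\phi_i^2\lambda)\to a\pi\int K^2$. Summation by parts then yields
\[
\frac{v_n^d}n\sum_{i<n}\chi_i(\phi_i^2\lambda)\longrightarrow\frac{a\pi\int K^2}{1+\alpha d}\quad\text{a.s.}
\]
Square integrable martingales with uniformly vanishing jumps, whose predictable variations converge in probability to a constant, are asymptotically centered normal with that variance \cite{Reb}. Slutsky's lemma and \eqref{eq:dec} complete the proof. \qed

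\section{Proof of Theorem \ref{th:free}}\label{app:B}

\subsection{Upper bound}

Write $g=g_{\rho_k}$ and $V=V_t(\rho_k)$. Apply Lemma \ref{lem:exp} with $\phi=g/\rho_k$, $\theta=\rho_k/a$ and $z=\log k+2\log\log k$. By the Borel--Cantelli lemma, almost surely,
\[
|M_t(g)|\le(1+o(1))(a\log k+V/2)\quad\text{as $k\to\infty$, uniformly in $t$}.
\]
Since $g\omega=\rho_kg-g^2$, condition \eqref{eq:mod} gives, for large $k$,
\[
|\wh\theta_t(k)-a|\le\frac{\mu_t(g\omega)+|M_t(g)|}{\mu_t(g)}=\rho_k+\frac{|M_t(g)|-V}{\mu_t(g)} .
\]
Moreover $V\le\rho_k\mu_t(g)$. Therefore
\begin{equation}\label{eq:key}
k\to\infty\ \text{ and }\ V_t(\rho_k)\ge(2-o(1))a\log k\quad\Longrightarrow\quad|\wh\theta_t(k)-a|\le(1+o(1))\rho_k .
\end{equation}
On $\Omega_x$ the index of the pilot tends to infinity, so $\bar\lambda_t\to a$. Then the index $\wh k$ of $\wh\lambda_t$ also tends to infinity, and \eqref{eq:key} applies to it.

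Fix $c>1$. Since $\rho_{k+1}/\rho_k\to1$, for large $t$ there is $k$ with $cr_t\le\rho_k\le c^2r_t$. As $g_{cr}\ge cg_r$ and $\log\log(1/\rho_k)\sim\log k$, we get
\[
V_t(\rho_k)\ge2c^2a\log\log(1/r_t)\ge2\bar\lambda_t\log k
\]
for large $t$. Hence $\rho_{\wh k}\le c^2r_t$. Let $c\downarrow1$. \qed

\subsection{Lower bound}

We hide a random sign at each scale and show that every estimator misses infinitely many of them.

\begin{lem}\label{lem:sign}
Let $\varphi_k$ be continuous functions whose supports shrink to $x$, with $\varphi_k(x)>0$ and $|\varphi_{k+1}|\le|\varphi_k|/k$ for large $k$. Let $\eps_k$ be independent uniform signs. For $k_0$ large, $\lambda_\eps=\lambda_*+\sum_{k\ge k_0}\eps_k\varphi_k$ belongs to $\mathcal L$. For every estimator and almost every $\eps$, the following holds a.s.\ on $\Omega_x$ under $\lambda_\eps$. For each $\delta\in(0,1/3)$ there are infinitely many $k$, and times $t_k\to\infty$, such that
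\[
\mu_{t_k}(\varphi_k^2)\ge2(1-2\delta)\lambda_\eps(x)\log k,\qquad|\check\lambda_{t_k}-\lambda_\eps(x)|\ge(1-\delta)\varphi_k(x).
\]
\end{lem}
\begin{proof}
It suffices to treat one $\delta$. Put $a_*=\lambda_*(x)$. Take $k_0\ge3$ so large that $\lambda_\eps\in\mathcal L$, that $\lambda_*=a_*$ on all the supports, and that $\sum_{k\ge k_0}\|\varphi_k\|_\infty\le a_*/2$. Put
\[
\lambda^{(k)}=\lambda_*+\sum_{k_0\le j\le k}\eps_j\varphi_j,\qquad a_k=\lambda^{(k-1)}(x),\qquad\tau_k=\inf\{t:\mu_t(\varphi_k^2)\ge2(1-\delta)a_k\log k\},
\]
with $\tau_{k_0-1}=0$. Since $\varphi_{k+1}^2\le\varphi_k^2/k^2$ and $a_k\le3a_{k+1}$, the $\tau_k$ are nondecreasing. They tend to infinity, and they are finite on $\Omega_x$.

\emph{An auxiliary law.} Let $\wt\prob_\eps$ be the law under which the jump intensity is $\lambda^{(k)}(X_{t-})$ on $(\tau_{k-1},\tau_k]$. Let $\mathcal E(H)$ be the density process of the law $\prob_\eps$ with rate $\lambda_\eps$ with respect to $\wt\prob_\eps$. Since $|\lambda_\eps-\lambda^{(k)}|\le2|\varphi_k|/k$,
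\[
\sum_k\int_{\tau_{k-1}}^{\tau_k}H_t^2\lambda^{(k)}(X_t)\ud t\le C\sum_k\frac{\log k}{k^2}=C'<\infty .
\]
Thus $\mathcal E(H)^2\le e^{C'}\mathcal E(2H+H^2)$, and the density process is bounded in $L^2$. Hence $\prob_\eps\ll\wt\prob_\eps$ on the $\sigma$-field of the whole path. By Fubini's theorem, it suffices to argue under the joint law $\wt\prob$ of $\eps$ and of the auxiliary process.

\emph{One sign.} Let $\mathcal G_k$ be generated by $(\eps_j)_{j\le k}$ and the path up to $\tau_k$. Under $\wt\prob$, $\eps_k$ is independent of $\mathcal G_{k-1}$. Put $\wh\eps_k=-1$ if $\tau_k<\infty$ and $\check\lambda_{\tau_k}<a_k$, and $\wh\eps_k=1$ otherwise. Given $\mathcal G_{k-1}$, let $\E^0$ refer to the path on $(\tau_{k-1},\tau_k]$ with rate $\lambda^{(k-1)}$. Let $\mathcal Z^\pm$ be the densities that correspond to $\eps_k=\pm1$. By \eqref{eq:lik},
\[
\log\mathcal Z^\pm=\mathcal M^\pm-\int_{\tau_{k-1}}^{\tau_k}\Big(\pm\varphi_k-\lambda^{(k-1)}\log\big(1\pm\varphi_k/\lambda^{(k-1)}\big)\Big)(X_t)\ud t,
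\]
where $\mathcal M^\pm$ is a martingale increment with $\E^0(\mathcal M^\pm)^2\le C\log k$. On the support of $\varphi_k$ we have $\lambda^{(k-1)}=a_k+o(1)$, uniformly in $\eps$. The integrand is therefore at most $(1+o(1))\varphi_k^2/(2a_k)$, and the integral is at most $(1-\delta+o(1))\log k$. These formulas remain valid when $\tau_k=\infty$, because the martingales are bounded in $L^2$. By Jensen's inequality,
\[
\wt\prob(\wh\eps_k\ne\eps_k\mid\mathcal G_{k-1})\ge\tfrac12\E^0(\mathcal Z^+\wedge\mathcal Z^-)\ge\tfrac12\exp\big(\E^0\log(\mathcal Z^+\wedge\mathcal Z^-)\big)\ge k^{-1+\delta-o(1)} .
\]

\emph{Conclusion.} The sum over $k$ diverges. By L\'evy's conditional Borel--Cantelli lemma, $\wh\eps_k\ne\eps_k$ infinitely often. For such $k$, if $\tau_k<\infty$, then $|\check\lambda_{\tau_k}-\lambda_\eps(x)|\ge(1-2/k)\varphi_k(x)$. Since $a_k\to\lambda_\eps(x)$, we may take $t_k=\tau_k$.
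\end{proof}

To prove the second part of Theorem \ref{th:free}, take now $\rho_k=(k!)^{-2}$ and
\[
\varphi_k=\int_{\rho_{k+1}}^{\rho_k}\mathbf 1_{\{\omega<v\}}\ud v\le g_{\rho_k}.
\]
Where $\varphi_{k+1}\neq0$ we have $\varphi_k=\rho_k-\rho_{k+1}\ge k\varphi_{k+1}$, so the lemma applies. The sum $\sum\eps_k\varphi_k$ is a $1$-Lipschitz function of $\omega$, hence $\lambda_\eps$ satisfies \eqref{eq:mod}. At the times $t_k$, the inequality $V_t(cr)\ge c^2V_t(r)$ for $c\ge1$ gives $r_{t_k}\le(1-3\delta)^{-1/2}\rho_k$ for large $k$. The error at these times is at least $(1-\delta-o(1))\rho_k$. Let $\delta\downarrow0$. \qed

\section{Proof of Theorem \ref{th:exact}}\label{app:C}

\subsection{The kernels}

\begin{lem}\label{lem:ker}
The minimizer $P_s$ exists, is unique and is radial. It depends continuously on $s$ in each interval $(2k,2k+2]$. Moreover $\int K_sP=P(0)\int K_s$ whenever $\deg P\le p_s$, and
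\[
\kappa_s=\int K_s^2=c_s\int K_s,\qquad\int|K_s||w|^s=(1-c_s)\int K_s .
\]
\end{lem}
\begin{proof}
Since $\deg P<s$, the integrand has compact support, locally uniformly in $(P,s)$. The functional is thus jointly continuous, and it is $C^1$ and convex in $P$. It is strictly convex on $\{P(0)=1\}$, because $P>|w|^s$ near $0$. It is coercive uniformly in $s$, because the integrand is at least $P^2/2-1$ on the unit ball. This gives existence and uniqueness. By uniqueness $P_s$ is invariant under orthogonal maps, so $\deg P_s\le p_s-1$. Continuity in $s$ follows from coercivity and uniqueness.

The first-order condition reads $\int K_sP=0$ when $\deg P<s$ and $P(0)=0$. Odd polynomials also integrate to $0$, by symmetry. In particular $\int K_s=\int K_sP_s=\kappa_s+\int|K_s||w|^s$. Finally, the value of the functional at $tP_s(t^{-1/s}\,\cdot)$ is $t^{2+d/s}\kappa_s$. Differentiating at $t=1$ gives $2\int K_s=(2+d/s)\kappa_s$.
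\end{proof}

\subsection{Upper bound}

Let $\lambda\in\mathcal H(s,L)$, with remainder $R$ as in \eqref{eq:class}. Put
\[
\wt\theta^n(\sigma,h)=\sum_iq_i\mu^n([W_\sigma U_{\sigma,i}]_h\lambda),\qquad
\beta(\sigma,h)=\frac{\int[K_\sigma]_hR}{\int[K_\sigma]_h},\qquad
\vartheta_\sigma=\frac{\int|K_\sigma||w|^s}{\int K_\sigma}.
\]
Note that $\beta$ is deterministic and that $\vartheta_s=1-c_s$.

\begin{lem}\label{lem:lp}
Consider $e^{O(\sqrt b)}$ deterministic triples $(n,\sigma,h)$ for each block $b$, with $\sigma$ in a compact subset of $(p_s-1,p_s+1]$, $h\to0$ and $nh^d\ge e^{2b}$. Almost surely, uniformly as $b\to\infty$,
\begin{equation}\label{eq:lp}
\wt\theta^n-a=\beta+o(h^s),\qquad|\beta|\le(\vartheta_\sigma L+o(1))h^s,\qquad\Delta^n\sim c_\sigma\Big(\frac{2a\ell}{n\pi h^d\kappa_\sigma}\Big)^{1/2}.
\end{equation}
For admissible levels and large $b$,
\begin{equation}\label{eq:noise}
|\wh\theta^n-\wt\theta^n|\le\sqrt{z/\ell}\;\Delta^n .
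\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:arr}, $\mu^n([W_\sigma U_\sigma U_\sigma^\top]_h)=n\pi h^d(\int W_\sigma U_\sigma U_\sigma^\top+o(1))$. The limiting matrix is positive definite, and by Lemma \ref{lem:ker} its first row is $(\int K_\sigma,0,\dots,0)$. Hence $q_0\sim(n\pi h^d\int K_\sigma)^{-1}$ and $q_i=o(q_0)$ for $i\ge1$. Since $U_\sigma(0)=(1,0,\dots,0)$, the weights reproduce the value at $x$ of every polynomial of degree at most $p_\sigma$. Thus $\wt\theta^n-a=\sum q_i\mu^n([W_\sigma U_{\sigma,i}]_hR)$. The first part of Lemma \ref{lem:arr}, applied to multiples of $h^{-s}[W_\sigma U_{\sigma,i}]_hR$ and of $[W_\sigma U_{\sigma,i}]_h^2$, gives \eqref{eq:lp}. Its second part gives \eqref{eq:noise}, since $\wh\theta^n-\wt\theta^n=\sum q_iM^n([W_\sigma U_{\sigma,i}]_h)$.
\end{proof}

Define $h_n^\circ$ by $L(h_n^\circ)^s=\psi_n$. Then $\psi_n^2\sim2a\ell/(n\pi(h_n^\circ)^d\kappa_s)$, and $\wh h\sim h_n^\circ$ a.s. Block $b$ has $O(b^3e^\ell)$ candidate pairs $(n,h)$, so the level $z=\ell+b^{1/4}$ is admissible. By Lemma \ref{lem:lp},
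\[
|\wh\lambda^n_{s,L}-a|\le\big((1-c_s)+c_s+o(1)\big)\psi_n .
\]
This proves the first part.

\subsection{Lower bound}

Let $\rho_k=(k!)^{-2}=Lh_k^s$ and $\varphi_k=\rho_k[\wt K_k]_{h_k}$, where
\[
\wt K_k=\sign(P_s)\big(|P_s|-(|w|^s-1/k)_+\big)_+ .
\]
The functions $\wt K_k$ converge uniformly to $K_s$ and are supported in a fixed ball. For large $k$ we have $\varphi_k\ge\rho_k/2$ on the support of $\varphi_{k+1}$, so Lemma \ref{lem:sign} applies.

We check that $\lambda_\eps\in\mathcal H(s,L)$. Let $p=\deg P_s<s$. The coefficients of $\rho_kP_s(\cdot/h_k)$ are $O(\rho_k^{1-p/s})$, hence summable. Put $\omega=L|y-x|^s$ and $R_k=\varphi_k-\rho_k[P_s]_{h_k}$. Then $|R_k|\le(\omega-\rho_k/k)_+$. When $\omega\ge\rho_k$, we also have $|R_k|\le\rho_k|[P_s]_{h_k}|\le C\omega(\rho_k/\omega)^{1-p/s}$. Given $y$, let $k$ be the first index with $\rho_k/k<\omega$. Then $R_j(y)=0$ for $j<k$, and $\rho_j/\omega\le k^{-(j-k)}$ for $j>k$. Therefore
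\[
\sum_j|R_j(y)|\le\omega\Big(1+C\sum_{i\ge1}k^{-i(1-p/s)}\Big)=(1+o(1))\,\omega\quad\text{as }y\to x .
\]

Put $\check\lambda_t=\check\lambda^n$ on $[T_n,T_{n+1})$. Fix $\eps$ for which the conclusion of Lemma \ref{lem:sign} holds, and let $a$ and $\pi$ refer to $\lambda_\eps$. Put
\[
m_k=\Big\lfloor\frac{2(1-3\delta)a\log k}{\pi\kappa_s\rho_k^2h_k^d}\Big\rfloor .
\]
Lemma \ref{lem:arr}, with $k$ as the index of the array, gives $\mu^{m_k}(\varphi_k^2)\sim2(1-3\delta)a\log k$ a.s. So for large $k$, $t_k\in[T_n,T_{n+1})$ for some $n\ge m_k$. Since $\log\log m_k\sim\log k$, we have $\psi_n\le\psi_{m_k}\sim(1-3\delta)^{-s/(2s+d)}\rho_k$. The error of $\check\lambda^n$ is at least $(1-\delta)\rho_k$. Let $\delta\downarrow0$. \qed

\section{Proof of Theorem \ref{th:adapt}}\label{app:D}

\subsection{Sketch of the proof}

A block contains about $e^\ell$ sample sizes. At each of them, a set of exponents of dimension $D$ produces about $e^{D\ell}$ distinguishable bandwidths. Confidence intervals must therefore have level $(1+D)\ell$, and the lower bound makes this count rigorous.

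In the upper bound, the error of a sweep has three parts: a bias, the radius of an interval, and the noise of its center. The first two already exhaust the bound \eqref{eq:price}. The rejections ensure that all three are needed only on a small deterministic set of steps, and on such a set the noise is negligible.

\subsection{Upper bound}

The following lemma is a form of the duality between packing dimension and local dimensions of measures \cite{Cut}.

\begin{lem}\label{lem:m}
Under \eqref{eq:dim}, there is a probability $\mathsf m$ on $(0,\infty)$ that dominates a positive multiple of $e^{-\sigma}\mathrm d\sigma$ and satisfies $\mathsf m([s-r,s+r])\ge r^{D(s)+o(1)}$ as $r\to0$, whenever $D(s)<\infty$.
\end{lem}
\begin{proof}
For all rationals $0\le v<v'$, cover $\{D\le v\}$ by countably many nonempty bounded subsets of $(0,\infty)$ of upper box dimension less than $v'$. Enumerate all these sets as $\mathcal S_1,\mathcal S_2,\dots$ Let $\mathsf m_{j,i}$ be uniform on a $2^{-i}$-net of $\mathcal S_j$ of least cardinality. Normalize $e^{-\sigma}\mathrm d\sigma+\sum_{i,j}(ij)^{-2}\mathsf m_{j,i}$. If $s\in\mathcal S_j$ and $\overline{\dim}_B\mathcal S_j<v'$, then $\mathsf m([s-2^{-i},s+2^{-i}])\ge2^{-iv'}$ for large $i$.
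\end{proof}

Fix $s\in\mathbb S$ with $A=1+D(s)<\infty$, a rate $\lambda\in\mathcal H(s,L)$, and $\delta\in(0,1/2)$. Write $c=c_s$ and $\Pi=A^{s/(2s+d)}$. By continuity, choose $\eta>0$ such that $[s-\eta,s+\eta]\subset\mathbb S$ and, on this interval,
\begin{equation}\label{eq:eta}
\vartheta_\sigma<1,\qquad(1-\delta)^s\vartheta_\sigma<(1-c_\sigma)\sqrt{\kappa_s/\kappa_\sigma}.
\end{equation}
All the statements below hold almost surely for large $b$, uniformly over the steps of the block. The bandwidth is $h_{n,\sigma}$ unless another one is displayed. We show that the estimator lies in
\[
J=[a-\Pi'\psi_n,\,a+\Pi'\psi_n],\qquad\Pi'=\Pi(1-\delta)^{-d/2}+2\delta .
\]
Letting $\delta\downarrow0$ then proves the first part. We use repeatedly that the projection on a closed interval maps any interval that meets it into itself.

\paragraph{Step 1: small exponents and coverage.} Let $\sigma\in\Sigma_b$ with $\sigma\le s-\eta$, and let $h=h_{n',\sigma}$, where $n'\le n$ are in the block. Since $\sigma\ge1/b$, we have $nh^d\ge\exp(2\Lambda_b/(2+db))\ge e^{2b}$. By the definition of $\Sigma_b$, Lemma \ref{lem:arr} applies to the functions involved after division by a power of $b$. The vector $U_\sigma$ has a bounded number of components, and $\bar u_n\ge\pi/2$ on the supports. As $W_\sigma\ge W_\sigma^2$, the eigenvalues of $\mu^n([W_\sigma U_\sigma U_\sigma^\top]_h)$ are at least $n\pi h^d/(4b)$. Hence $|q|\le Cb/(nh^d)$.

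The rate $\lambda$ differs from a polynomial of degree at most $p_\sigma$ by $O(|y-x|^{s\wedge(p_\sigma+1)})$, and $s\wedge(p_\sigma+1)\ge\sigma+1/b$. Also $h^{2\sigma}=\ell/(n'h^d)$ and $h^{1/b}\le\exp(-\Lambda_b/(Cb))$. It follows that
\begin{equation}\label{eq:crude}
|\wt\theta^n(\sigma,h)-a|\le b^Ch^{\sigma+1/b}=o(h^\sigma/b),\qquad\Delta^n(\sigma,h)\le b^C\sqrt{n'/n}\;h^\sigma .
\end{equation}
Inequality \eqref{eq:noise} also holds for these triples, with the same proof.

For $\sigma\le s+\eta$ we have $z_\sigma\le3\ell$. Each point lies in at most $2b^2+1$ of the intervals that define the $z_\sigma$, so $\sum_\sigma e^{-z_\sigma}\le(2b^2+1)e^{-\ell-b^{1/4}}$. These levels are thus admissible over the block. Consequently,
\begin{equation}\label{eq:cover}
\wt\theta^n(\sigma)\in I_\sigma\ \text{ for }\sigma\le s+\eta,\qquad a\in I_\sigma\ \text{ for }\sigma\le s-\eta .
\end{equation}

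\paragraph{Step 2: the critical zone.} Put $\gamma_\sigma=h_{n_0,\sigma}/h^\circ_{n_0}$, which increases with $\sigma$. The \emph{zone} is the set of $\sigma\in\Sigma_b$ with $1/2\le\gamma_\sigma\le(9A)^{1/d}$. The ratio $h_{n,s}/h_n^\circ$ tends to a positive constant, and
\[
\log\frac{h_{n,\sigma}}{h_{n,s}}=\frac{2(\sigma-s)\log(n/\ell)}{(2\sigma+d)(2s+d)},\qquad\log(n/\ell)\sim\Lambda_b .
\]
Hence the zone has $O(b)$ points, all within $O(1/\Lambda_b)$ of $s$. In the zone, consecutive values of $\gamma_\sigma$ have ratio $1+o(1)$, and $h_{n,\sigma}\sim\gamma_\sigma h_n^\circ$ throughout the block. Lemma \ref{lem:m} gives $z_\sigma\le(A+o(1))\ell$ there. The level $\ell+b^{1/4}$ is admissible for the zone. By Lemma \ref{lem:lp}, in the zone and up to errors $o(\psi_n)$,
\begin{equation}\label{eq:zone}
\begin{aligned}
|\wt\theta^n-a|=|\beta|&\le(1-c)\gamma_\sigma^s\psi_n,\\
|\wh\theta^n-\wt\theta^n|\le\Delta^n&=c\gamma_\sigma^{-d/2}\psi_n,\\
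\text{radius of }I_\sigma&\le\sqrt A\,c\gamma_\sigma^{-d/2}\psi_n .
\end{aligned}
\end{equation}
Let $\sigma_1$ be the largest point of the zone, and let $\sigma_*$ be the largest one with $\gamma_\sigma\le A^{1/(2s+d)}$. Both $\gamma_{\sigma_*}^s$ and $\sqrt A\gamma_{\sigma_*}^{-d/2}$ tend to $\Pi$. For $s-\eta<\sigma\le\sigma_*$, \eqref{eq:lp} and \eqref{eq:eta} give $|\wt\theta^n(\sigma)-a|\le(\Pi+o(1))\psi_n$. With \eqref{eq:cover}, this shows that
\begin{equation}\label{eq:meet}
I_\sigma\cap J\ne\emptyset\quad\text{for all }\sigma\le\sigma_* .
\end{equation}
All the points of $I_{\sigma_*}$ are within $O(\psi_n)$ of $a$. Hence \eqref{eq:meet} implies $\bar\lambda^n=a+O(\psi_n)$.

\paragraph{Step 3: rejections.} In \eqref{eq:test} we have $n/n'\sim e^b$, so $\bar\lambda^n=a+o(\psi_{n'})$. The level $3\ell$ is admissible for all the triples $(n,\sigma,h')$ with $\sigma\le s+\eta$.

If $\sigma\le s-\eta$, then $\psi_{n'}=o((h')^\sigma/b)$. By \eqref{eq:crude}, the left side of \eqref{eq:test} is $o((h')^\sigma/b)$, and $\sigma$ is not rejected.

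If $|\sigma-s|\le\eta$, Lemma \ref{lem:lp} shows that the left side equals
\[
|\beta(\sigma,h')|+o\big((h')^s+\Delta^{n'}(\sigma,h')+\psi_{n'}\big),
\]
while the right side is equivalent to $(1-c_\sigma)\sqrt{\kappa_s/\kappa_\sigma}\,(h^\circ_{n'}/h')^{d/2}\psi_{n'}$. This has two consequences. First, if $\gamma_\sigma\le1-\delta$, then $h'\le(1-\delta+o(1))h^\circ_{n'}$ by monotonicity in $\sigma$, and \eqref{eq:eta} prevents rejection. Thus
\begin{equation}\label{eq:hat}
\gamma_{\wh\sigma}\ge1-\delta-o(1).
\end{equation}
Second, call a point $\sigma$ of the zone \emph{biased at step $j$} if
\[
|\beta(\sigma,h_{n_j,\sigma})|>\big((1-c)\gamma_\sigma^{-d/2}+\delta\big)\psi_{n_j}.
\]
Such a point is rejected at step $j+b^2$, if this step belongs to the block.

Let $j_\sigma$ be the first step at which $\sigma$ is biased, when there is one. Call a step \emph{exceptional} if it lies in $[j_\sigma,j_\sigma+b^2)$ for some $\sigma$. At a step that is not exceptional, every biased point has already been rejected, so it exceeds $\wh\sigma$. The exceptional steps are deterministic, and there are $O(b^3)$ of them. The level $z=b^{1/4}=o(\ell)$ is therefore admissible for the zone at these steps. By \eqref{eq:noise},
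\begin{equation}\label{eq:quiet}
\wh\theta^n(\sigma)-\wt\theta^n(\sigma)=o(\psi_n)\quad\text{in the zone, at exceptional steps}.
\end{equation}

\paragraph{Step 4: conclusion.} There are three cases.

Suppose that $\wh\sigma\le\sigma_*$. By \eqref{eq:hat} and \eqref{eq:zone}, the starting point of the sweep is within $((1-c)\Pi+c(1-\delta)^{-d/2}+o(1))\psi_n$ of $a$. It lies in $J$, and by \eqref{eq:meet} the sweep stays in $J$.

Suppose that $\wh\sigma>\sigma_*$ and that the step is exceptional. By \eqref{eq:zone} and \eqref{eq:quiet}, every point of $I_{\sigma_*}$ is within $((1-c)\Pi+c\Pi+o(1))\psi_n$ of $a$. The sweep is in $J$ after the projection on $I_{\sigma_*}$, and it stays there.

Suppose finally that $\wh\sigma>\sigma_*$ and that the step is not exceptional. No $\sigma$ in $(\sigma_*,\wh\sigma\wedge\sigma_1]$ is biased, and $\gamma_\sigma\ge1$ there. So for these $\sigma$,
\[
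|\wt\theta^n(\sigma)-a|\le\big((1-c)\gamma_\sigma^{-d/2}+\delta+o(1)\big)\psi_n,
\]
and $I_\sigma$ meets $J$. If $\wh\sigma\le\sigma_1$, the starting point is within $(1+\delta+o(1))\psi_n$ of $a$ by \eqref{eq:zone}. If $\wh\sigma>\sigma_1$, every point of $I_{\sigma_1}$ is within $((1+\sqrt A)(9A)^{-1/2}+\delta+o(1))\psi_n$ of $a$, so $I_{\sigma_1}\subset J$. In both situations the sweep enters $J$, and all later intervals meet $J$. \qed

\subsection{Lower bound}

Let $\check\lambda^n$ be as in the second part, and fix $v\ge0$. Apart from its largest element, if there is one, $\{D\le v\}$ is covered by countably many intervals $[s_0,s_1]\subset\mathbb S$ such that $D(s_2)<\infty$ for some $s_2>s_1$. Fix such an interval. Let $A>1+v$, and take $\delta>0$ so small that
\begin{equation}\label{eq:gap}
(1-\delta)A^{\frac s{2s+d}}-\delta>(1+v)^{\frac s{2s+d}}\quad\text{on }[s_0,s_1].
\end{equation}
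Put $A'=(1+\delta)^3A$. It suffices to prove that $\dim_P(\{D\le v\}\cap[s_0,s_1])\le A'-1$.

An \emph{elementary bump} is a function
\begin{equation}\label{eq:elem}
y\mapsto\sign(P(y-x))\big(|P(y-x)|-(L'|y-x|^\sigma-\eta)_+\big)_+,
\end{equation}
where $P$ has rational coefficients and degree less than $s_1$, and $L',\sigma,\eta$ are positive rationals. Let $\mathcal C$ be the countable set of rates in $\mathcal L$ obtained by adding finitely many elementary bumps to $\lambda_*$. These rates are polynomials of degree less than $s_1$ near $x$, so they belong to $\mathcal H(s_2,L)$.

Given $\lambda\in\mathcal C$, with its own $a$, $\pi$ and $\psi_n$, put
\[
\varphi_{n,s}=r[K_s]_h,\qquad r=Lh^s=A^{\frac s{2s+d}}\psi_n(s,L),\qquad\text{so that}\quad n\pi\int\varphi_{n,s}^2=2aA\log\log n .
\]
Let $\Theta_{n,s}$ be the event on which
\[
\mu^n(\varphi_{n,s}^2)\le(1+\delta)n\pi\int\varphi_{n,s}^2\quad\text{and}\quad\mu^n(B(x,\rho))\le2n\pi\mathsf v_d\rho^d
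\]
for all $\rho=2^{-k}$ in $[n^{-1/(d+s_0)},n^{-1/(d+3s_1)}]$. Put $F_{n,s}=\Theta_{n,s}\cap\{\check\lambda^n\ge a+\delta\psi_n(s,L)\}$. For $m$ so large that the perturbed rates lie in $\mathcal L$, define
\[
\mathcal S(\lambda,m)=\big\{s\in[s_0,s_1]:\ \prob_{\lambda+\varphi_{n,s}}(F_{n,s})\ge1/2\text{ for all }n\ge m\big\}.
\]
We show that these countably many sets have upper box dimension at most $A'-1$, and that they cover $\{D\le v\}\cap[s_0,s_1]$.

\paragraph{Step 1: the sets are small.} We use the truncated second moment method \cite{IS}. Suppose that $\overline{\dim}_B\mathcal S(\lambda,m)>A'-1$. Write $\ell=\log\Lambda$. Let $\mathcal I$ consist of the pairs $i=(n,s)$, where $n=\lceil e^{\Lambda+j\ell}\rceil$ with $0\le j\le\Lambda/\ell^2$, and $s$ runs over a largest $(\ell/\Lambda)$-separated subset of $\mathcal S(\lambda,m)$. Along some sequence $\Lambda\to\infty$ we have $|\mathcal I|\ge\Lambda^{A'}$. Under $\prob=\prob_\lambda$, almost surely $\check\lambda^n-a=O(\psi_n(s_2,L))$, and this is $o(\psi_n(s,L))$ uniformly on $[s_0,s_1]$. Hence
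\begin{equation}\label{eq:null}
\prob\Big(\bigcup_{i\in\mathcal I}F_i\Big)\to0 .
\end{equation}

Put $H^i_t=(\varphi_i/\lambda)(X_{t-})\mathbf 1_{\{t\le T_n\}}$. Then $\mathcal Z_i=\mathcal E_\infty(H^i)$ is the density of $\prob_{\lambda+\varphi_i}$ up to time $T_n$. By \eqref{eq:lik},
\[
\mathcal Z_i^{1+\delta}=\mathcal E_\infty\big((1+H^i)^{1+\delta}-1\big)\exp\int_0^\infty\big((1+H^i_t)^{1+\delta}-1-(1+\delta)H^i_t\big)\lambda(X_t)\ud t .
\]
The first factor has expectation at most $1$. On $\Theta_i$, the integral is at most
\[
(1+o(1))\delta(1+\delta)\frac{\mu^n(\varphi_i^2)}{2a}\le(1+o(1))\delta(1+\delta)^2A\ell .
\]
Therefore $\E[\mathcal Z_i;\Theta_i,\mathcal Z_i>\Lambda^{A'}]\le\Lambda^{-\delta A'}\E[\mathcal Z_i^{1+\delta};\Theta_i]\to0$, uniformly in $i$. With $F_i'=F_i\cap\{\mathcal Z_i\le\Lambda^{A'}\}$, we get $\E[\mathcal Z_i;F_i']\ge1/4$ for large $\Lambda$.

For $i=(n,s)\ne i'=(n',s')$ with $n\le n'$,
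\[
\mathcal Z_i\mathcal Z_{i'}=\mathcal E_\infty(H^i+H^{i'}+H^iH^{i'})\exp\mu^n(\varphi_i\varphi_{i'}/\lambda).
\]
Let $(r,h)$ and $(r',h')$ be the heights and widths of the two bumps. Since $\log n\sim\log n'$, the radius $C(h\wedge h')$ lies in the range controlled by $\Theta_i$. Also $r^2\le C\ell/(nh^d)$, and likewise for $r'$. So on $\Theta_i$,
\[
\mu^n(|\varphi_i\varphi_{i'}|/\lambda)\le Crr'n(h\wedge h')^d\le C\ell\Big(\frac n{n'}\Big)^{1/2}\Big(\frac{h\wedge h'}{h\vee h'}\Big)^{d/2}.
\]
If $n<n'$, then $n/n'\le2/\Lambda$. If $n=n'$, then $|s-s'|\ge\ell/\Lambda$, so the ratio of the widths is at most $Ce^{-\ell/C}$. In both cases the bound is less than $1$ for large $\Lambda$.

Thus $\mathcal W=\sum_i\mathcal Z_i\mathbf 1_{F_i'}$ satisfies $\E\mathcal W\ge|\mathcal I|/4$ and $\E\mathcal W^2\le|\mathcal I|\Lambda^{A'}+e|\mathcal I|^2\le4|\mathcal I|^2$. The Cauchy--Schwarz inequality gives $\prob(\mathcal W>0)\ge1/64$, which contradicts \eqref{eq:null}.

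\paragraph{Step 2: the sets cover.} Let $s\in[s_0,s_1]$ belong to none of them. We construct one rate in $\mathcal L\cap\mathcal H(s,L)$ that forces $D(s)>v$. By \eqref{eq:lik} and Scheff\'e's lemma, the law of the path up to $T_n$ is continuous on $\mathcal L$ for the total variation distance.

We build rates $\lambda_i\in\mathcal C$, with constants $a_i$ and $\pi_i$, and open neighborhoods $O_i$ of $\lambda_i$. Start with $\lambda_1=\lambda_*$ and $O_1=\mathcal L$. At stage $i$ we add an elementary bump $\wt\varphi_i$ with polynomial $P^{(i)}$, and we put $R_i=\wt\varphi_i-P^{(i)}(\cdot-x)$, which vanishes near $x$. Let $\varrho_i\le1$ be such that $R_1,\dots,R_{i-1}$ vanish on $B(x,\varrho_i)$. Stage $i$ has three operations.
\begin{itemize}
\item Choose $m_i\ge i$, and shrink $O_i$, so that $\prob_\lambda(|\wh\pi^{m_i}-\pi_i|<1/i)>1-1/i$ for all $\lambda\in O_i$.
\item Since $s\notin\bigcup_m\mathcal S(\lambda_i,m)$, there are arbitrarily large $n$ with $\prob_{\lambda_i+\varphi_{n,s}}(F_{n,s})<1/2$, where the bump and the event are those of $\lambda_i$. The coefficients of $rP_s(\cdot/h)$ tend to $0$ with $1/n$. Choose such an $n=n^{(i)}\ge i$ for which $\lambda_i+\varphi_{n,s}\in O_i$ and the absolute values of these coefficients have sum less than $2^{-i}\varrho_i^s$. Denote the corresponding height and events by $r_i$, $\Theta^{(i)}$ and $F^{(i)}$.
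\item Approximate $\varphi_{n,s}$ uniformly by a bump $\wt\varphi_i$ of the form \eqref{eq:elem}, with $\deg P^{(i)}\le\deg P_s$, $\sigma\ge s$, $L'\le L$, $P^{(i)}(0)\ge(1-\delta)r_i$, and the same bound on the coefficients. If the approximation is close enough, $\lambda_{i+1}=\lambda_i+\wt\varphi_i$ has a neighborhood $O_{i+1}$, with closure in $O_i$, on which $\prob_\lambda(F^{(i)})<1/2$.
\end{itemize}
The $\lambda_i$ converge uniformly to a rate $\lambda_\infty\in\bigcap_iO_i$, and the series $\sum_iP^{(i)}$ converges to a polynomial of degree less than $s$. On $B$ we have $|R_i(y)|\le L|y-x|^s$ and $|R_i|\le2^{-i}\varrho_i^s$. If $i$ is the first index with $R_i(y)\ne0$, then $|y-x|\ge\varrho_j$ for all $j>i$. Thus $\sum_j|R_j(y)|\le(L+2^{-i})|y-x|^s$. Since $i\to\infty$ as $y\to x$, we obtain $\lambda_\infty\in\mathcal H(s,L)$.

From now on we work under $\lambda_\infty$. The statistic $\wh\pi^{m_i}$ tends in probability to the constant $\pi_\infty$ of this rate, so the choice of $m_i$ gives $\pi_i\to\pi_\infty$. Also $a_i\to\lambda_\infty(x)$. The event $\Theta^{(i)}$ consists of $O(\log n)$ conditions, with $n=n^{(i)}$, each at a width $h$ such that $nh^d\ge n^{s_0/(d+s_0)}$. Lemma \ref{lem:var} and Chebyshev's inequality therefore give $\prob(\Theta^{(i)})\to1$.

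Since $\prob(F^{(i)})<1/2$, the event $\Theta^{(i)}\setminus F^{(i)}$ occurs infinitely often with probability at least $1/2$. We also have $\lambda_\infty(x)\ge a_i+(1-\delta)r_i$. So on this event, with $n=n^{(i)}$ and $\psi_n$ computed for $\lambda_\infty$,
\[
\lambda_\infty(x)-\check\lambda^n\ge\big((1-\delta)A^{\frac s{2s+d}}-\delta-o(1)\big)\psi_n(s,L).
\]
By \eqref{eq:gap} and \eqref{eq:price}, $D(s)>v$. \qed

\begin{rem}\label{rem:even}
The first part of Theorem \ref{th:adapt} would be false with $2$ added to $\mathbb S$. Suppose that an estimator attains the order $\psi_n(s_2,L)$ on $\mathcal L\cap\mathcal H(s_2,L)$ for some $s_2>2$. Repeat the two steps above with $s_0=s_1=2$, with $A'<1$, with $\lambda_*(y)=\lambda_*(x)+L|y-x|^2$ near $x$, and with $2L$ in place of $L$. A single exponent already gives $|\mathcal I|\ge\Lambda^{A'}$, so the sets $\mathcal S(\lambda,m)$ are empty. Since $P_2=1$, the remainders $R_i$ are nonpositive, and $\lambda_\infty$ still belongs to $\mathcal H(2,L)$. Letting $\delta\downarrow0$ and $A\uparrow1$ shows that the estimator loses at least the factor $\psi_n(2,2L)/\psi_n(2,L)=2^{d/(d+4)}$ at $s=2$, although $\{2,s_2\}$ has dimension $0$.
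\end{rem}

\end{document}
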